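\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal{H}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Decomposition for special Schubert varieties]
{A short proof of the explicit Decomposition Theorem for special Schubert varieties}
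\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Franco's description of the perverse cohomology sheaves, of their primitive parts and of the Gysin splitting, for the non-small resolution of a special Schubert variety. The Grassmannian which governs the multiplicities is the zero locus, in a fibre, of a section of a conormal bundle, and all three statements are read off from this fact. We also show how to avoid the general Decomposition Theorem.
\end{abstract}

\maketitle

\section{Introduction}

According to the Decomposition Theorem \cite{BBD}, the direct image of the constant sheaf under a resolution of singularities is a sum of shifted intersection cohomology complexes. The theorem does not say which complexes occur, nor how they are embedded. Di Gennaro and Franco studied these questions for isolated singularities \cite{DGF1} and for resolutions with two strata \cite{DGF2}, and Franco \cite{F} answered them for special Schubert varieties with any number of strata. Later, Perlman and Raicu found multiplicities of the same shape on spaces of matrices \cite[Theorem 1.6]{PR}, while Cioffi, Franco and Sessa deduced polynomial identities from Franco's theorem \cite{CFS1} and developed an effective approach to other Schubert varieties \cite{CFS2}.

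Let $\Sc$ be a special Schubert variety, with its standard filtration $\Delta_1\subset\dots\subset\Delta_{r+1}=\Sc$ by special Schubert varieties. Let $\pi_p:\tD_p\to\Delta_p$ be the usual non-small resolution, and set $K_p:=R\pi_{p*}\bQ[\dim\Delta_p]$. The main result of \cite{F} is a canonical isomorphism
\begin{equation}\label{main}
\pH^n(K_p)\cong\bigoplus_{q\leq p}H^{\dim T_{pq}+n}(T_{pq})\otimes IC_{\Delta_q},
\end{equation}
where $T_{pq}$ is a sub-Grassmannian of the fibre $F_{pq}$ of $\pi_p$ over a general point of $\Delta_q$, together with a splitting of $K_p$ by Gysin morphisms which induces it \cite[Theorems 3.5, 5.4 and 5.5]{F}.

The original proof has two stages. First, the multiplicities are found by an induction on the strata, which combines the Decomposition Theorem, a second (small) resolution, relative Hard Lefschetz and a dissection of partitions. Then the Gysin morphisms are shown to be injective, by means of matrices attached to pairs of cohomology extensions, and the first stage shows that they fill up the summands.

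\textit{Our purpose is to obtain the summands and the splitting at once, from a computation on a single fibre.}

In \S 3 we observe that $T_{pq}$ is the zero locus of a transverse section of the conormal bundle of the preimage of the stratum, restricted to $F_{pq}$. Hence $H^\bullet(T_{pq})$ is the image of the cup product with the Euler class. In \S 4 we see that this image is the multiplicity space of $IC_{\Delta_q}$, for formal reasons. This proves (\ref{main}), and also gives the primitive parts \cite[Theorem 6.5 (1)]{F}. The other strata contribute nothing to the image. So there is no induction, and we need neither the stalks of the intersection cohomology complexes, nor the small resolution, nor Hard Lefschetz, nor any counting. In \S 5 the Gysin splitting follows by evaluating one stalk.

This completes the proof. From the Decomposition Theorem it takes only the existence of some decomposition of $K_p$. In \S 6, which the reader may skip, we prove this as well, at the price of one binomial identity. The complements in \cite[Theorem 6.5 (2), \S\S 7--8]{F}, which deal with particular choices of the splitting, are not discussed here.

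The principle that multiplicities are ranks of intersection forms is due to de Cataldo and Migliorini \cite{dCM}; see also Juteau, Mautner and Williamson \cite[\S 3]{JMW}. For a smooth fibre the form is given by an Euler class, as in \cite{W} and \cite[Proposition 3.1]{M}. Lemma \ref{formal} is a functorial version of this principle, and we include its proof. The normal bundle, and the relation of its Euler class with $T_{pq}$ through Pieri's formula, already appear in the second stage of Franco's argument \cite[Corollary 4.2 and Remark 5.3]{F}. Our contribution is to derive that relation from a zero locus, and to show that it makes the first stage and the matrix computations unnecessary. No result of \cite{F} is used.

\section{Notations and Basic Facts}

\subsection{}
We keep most of the notations of \cite{F}. Cohomology has rational coefficients. Let $0<i<k\leq j<l$ be integers with $r:=k-i<c:=l-j$, and let $F\subset\bC^l$ be a subspace of dimension $j$. For $1\leq p\leq r+1$ put $i_p:=k-p+1$, $b_p:=c-p+1$ and
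\begin{align*}
\Delta_p&:=\{V\in\bG_k(\bC^l):\dim V\cap F\geq i_p\},\\
\tD_p&:=\{(W,V)\in\bG_{i_p}(F)\times\bG_k(\bC^l):W\subseteq V\}.
\end{align*}
Set $\Sc:=\Delta_{r+1}$ and $\Delta_0:=\emptyset$. The strata $\Delta_p^0:=\Delta_p\setminus\Delta_{p-1}$ are orbits of the stabilizer of $F$ in $GL_l(\bC)$, so they are connected and form a Whitney stratification of $\Sc$. The variety $\tD_p$ is a Grassmann bundle over $\bG_{i_p}(F)$, of dimension
$$m_p=i_p(j-i_p)+(k-i_p)(l-k)=k(l-k)-i_pb_p,$$
and the projection $\pi_p:\tD_p\to\Delta_p$ is an isomorphism over $\Delta^0_p$. As in \cite{F} we suppose that $e:=k-c=i_p-b_p$ is positive. Otherwise every $\pi_p$ is small and there is nothing to decompose.

\subsection{}\label{fibres}
Let $q\leq p$ and $t:=p-q$. The spaces $V\cap F$ form a vector bundle on $\Delta_q^0$, and
$$\rho:\Delta_{pq}^0:=\pi_p^{-1}(\Delta_q^0)\longrightarrow\Delta_q^0$$
is its Grassmann bundle of $i_p$-planes, of relative dimension $ti_p$. Since $m_p-m_q=t(i_p+b_q)$, the smooth subvariety $\Delta^0_{pq}\subseteq\tD_p$ has codimension $d_{pq}:=tb_q$, and
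\begin{equation}\label{dims}
m_p-m_q=2d_{pq}+\delta_{pq},\qquad\delta_{pq}:=t(e-t).
\end{equation}
Fix $V\in\Delta_q^0$, and put $N:=V\cap F$ and $C:=\bC^l/(V+F)$. These spaces have dimensions $i_q$ and $b_q$. Choose a subspace $U\subset N$ of dimension $b_q$, and set
$$F_{pq}:=\pi_p^{-1}(V)=\bG_{i_p}(N),\qquad T_{pq}:=\{W\in F_{pq}:U\subseteq W\}.$$
Thus $T_{pq}\cong\bG_t(\bC^e)$ parametrizes the subspaces of codimension $t$ in $N/U$. It has dimension $\delta_{pq}$ if $t\leq e$, and it is empty otherwise.

The rings $H^\bullet(F_{pq})$ and $H^\bullet(T_{pq})$ are generated by the Chern classes of the quotient bundle $N/W$. These generators identify the rings obtained from different choices of $V$ and $U$. Since they are defined on the whole of $\Delta_{pq}^0$, the sheaf $R^a\rho_*\bQ$ is constant, with stalk $H^a(F_{pq})$.

\subsection{}\label{sheaves}
All our complexes belong to $D^b_c(\Sc)$ and have locally constant cohomology sheaves on the strata. This is the case for $K_p:=R\pi_{p*}\bQ[m_p]$, by \S\ref{fibres}. Let $\iota_q:\Delta_q^0\to\Sc$ be the inclusion. For a local system $L$ on $\Delta_p^0$, the intersection cohomology complex $A=IC_{\Delta_p}(L)$ is the unique extension of $L[m_p]$, supported on $\Delta_p$, such that for all $q<p$
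\begin{equation}\label{support}
\hc^{a}(\iota_q^*A)=0\ \text{ if }a\geq-m_q,\qquad
\hc^{a}(\iota_q^!A)=0\ \text{ if }a\leq-m_q.
\end{equation}
The functor $IC_{\Delta_p}(\cdot)$ is fully faithful, and $\Hom(IC_{\Delta_p}(L),IC_{\Delta_q}(L'))=0$ for $p\neq q$. Verdier duality $\bD$ exchanges the two conditions in (\ref{support}). For these facts see \cite[\S\S 1.4 and 2.1]{BBD}. We omit $L$ when $L=\bQ$.

Call a complex \textit{split} if it is isomorphic to a finite direct sum of complexes of the form $IC_{\Delta_q}(L)[-n]$. By the Decomposition Theorem \cite[Th\'eor\`eme 6.2.5]{BBD}, the proper direct image of the constant sheaf of a smooth variety is a direct sum of shifted simple perverse sheaves. In particular,
\begin{equation}\label{DT}
K_p\ \textit{ is split for every }p.
\end{equation}
An independent proof of (\ref{DT}) is given in \S 6.

\section{The normal bundle along a fibre}

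This section contains the geometry of the proof. Let $\nc$ be the restriction to $F_{pq}$ of the normal bundle of $\Delta_{pq}^0$ in $\tD_p$, and let $\kappa\in H^{2d_{pq}}(F_{pq})$ be its Euler class.

\begin{lemma}\label{euler}
The rule $y\cup\kappa\mapsto y|_{T_{pq}}$ defines an isomorphism of $H^\bullet(F_{pq})$-modules
$$H^\bullet(F_{pq})\cup\kappa\;\cong\;H^\bullet(T_{pq}).$$
\end{lemma}

\begin{proof}
A tangent vector to $\tD_p$ at $(W,V)$ is a pair of linear maps $\alpha:W\to F/W$ and $\beta:V\to\bC^l/V$ which induce the same map $W\to\bC^l/V$. The map $N\to C$ induced by $\beta$ therefore vanishes on $W$, and gives $\bar\beta\in\Hom(N/W,C)$. Every element of $\Hom(N/W,C)$ arises in this way, already with $\alpha=0$. If the vector is tangent to $\Delta^0_{pq}$ then $\bar\beta=0$, because along a curve in $\Delta_q^0$ the space $N$ moves inside $F$. As $\Hom(N/W,C)$ has rank $tb_q=d_{pq}$, we conclude that
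$$\nc\cong\Hom(N/W,C),\qquad\nc^\vee\cong\Hom(C,N/W).$$

An isomorphism $\psi:C\to U\subset N$ now gives a section of $\nc^\vee$, whose zero locus is $T_{pq}$. Its derivative at a zero $W$ is the map
$$\Hom(W,N/W)\to\Hom(C,N/W),\qquad\gamma\mapsto-\gamma\circ\psi,$$
which is onto since $\psi$ is injective. So the section is transverse to the zero section and, if $\nu:T_{pq}\to F_{pq}$ is the inclusion,
$$y\cup\kappa=(-1)^{d_{pq}}\,\nu_*\nu^*y\qquad\text{for all }y\in H^\bullet(F_{pq}).$$
The map $\nu^*$ is surjective, because the Chern classes of $N/W$ generate $H^\bullet(T_{pq})$. Hence $\nu_*$, its transpose under Poincar\'e duality, is injective. The lemma follows.
\end{proof}

\section{Computation of the perverse cohomology sheaves}

We first introduce a functor which sees, in a split complex, only the summands belonging to one stratum. Then we evaluate it on $K_p$.

\begin{notations}
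For a complex $A$, the adjunction morphism $\iota_{q!}\iota_q^!A\to A$ restricts to a morphism $\iota_q^!A\to\iota_q^*A$. We set
$$\Phi_q^n(A):=\Ima\left(\hc^{n-m_q}(\iota_q^!A)\to\hc^{n-m_q}(\iota_q^*A)\right).$$
This is an additive functor of $A$, with values in local systems on $\Delta_q^0$.
\end{notations}

\begin{lemma}\label{formal}
For split complexes $A$ there is a natural isomorphism
$$\pH^n(A)\cong\bigoplus_qIC_{\Delta_q}(\Phi_q^n(A)).$$
A morphism $f$ between split complexes is invertible as soon as all the $\Phi^n_q(f)$ are.
\end{lemma}

\begin{proof}
The value of $\Phi_q^n$ on $IC_{\Delta_{q'}}(L)[-n']$ is $L$ if $(q',n')=(q,n)$, and zero otherwise. Indeed, for $q'<q$ both restrictions to $\Delta_q^0$ vanish. For $q'=q$ the morphism between them is the identity of $L[m_q-n']$. For $q'>q$, in each degree either the source or the target vanishes, by (\ref{support}).

So, if we write $A=\bigoplus_{q,n}IC_{\Delta_q}(L_q^n)[-n]$, we have $\Phi_q^n(A)=L_q^n$ and $\pH^n(A)=\bigoplus_qIC_{\Delta_q}(L^n_q)$. Let $f$ be a morphism between two complexes written in this way. Its diagonal entries are of the form $IC_{\Delta_q}(f_q^n)[-n]$, for morphisms $f_q^n$ of local systems. Then $\Phi_q^n(f)=f_q^n$ and, by \S\ref{sheaves}, $\pH^n(f)=\bigoplus_qIC_{\Delta_q}(f_q^n)$. This proves naturality and, for $f=\mathrm{id}_A$, independence of the chosen decomposition. Finally, a morphism of bounded complexes is invertible if it is so on all perverse cohomology sheaves.
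\end{proof}

\begin{proposition}\label{Phi}
For $q\leq p$, the local system $\Phi_q^n(K_p)$ is constant, with stalk
$$H^{\delta_{pq}+n}(F_{pq})\cup\kappa\;\cong\;H^{\delta_{pq}+n}(T_{pq}).$$
\end{proposition}

\begin{proof}
We may work over $\Sc\setminus\Delta_{q-1}$, where $\iota_q$ and $g:\Delta_{pq}^0\to\tD_p$ are closed embeddings. The morphism $\iota_{q*}\iota_q^!K_p\to K_p$ is the direct image, shifted by $m_p$, of $g_*g^!\bQ\to\bQ$. By the Thom isomorphism the latter is the Gysin morphism $g_*\bQ[-2d_{pq}]\to\bQ$, whose restriction to $\Delta_{pq}^0$ is the Euler class of the normal bundle. By proper base change, $\iota_q^!K_p\to\iota_q^*K_p$ is thus the cup product with this class,
$$R\rho_*\bQ[m_p-2d_{pq}]\longrightarrow R\rho_*\bQ[m_p].$$
In degree $n-m_q$ we find, by (\ref{dims}), the morphism of constant sheaves with stalk
$$\cup\,\kappa:H^{\delta_{pq}+n}(F_{pq})\longrightarrow H^{\delta_{pq}+n+2d_{pq}}(F_{pq}).$$
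Its image is given by Lemma \ref{euler}.
\end{proof}

\begin{theorem}\label{perverse}
For all $p$ and $n$ there is a canonical isomorphism
$$\pH^n(R\pi_{p*}\bQ_{\tD_p}[m_p])\cong\bigoplus_{q=1}^pH^{\delta_{pq}+n}(T_{pq})\otimes IC_{\Delta_q}.$$
The cup product with a class $\omega\in H^\bullet(\tD_p)$ acts on the $q$-th summand as the cup product with $\omega|_{T_{pq}}$.
\end{theorem}

\begin{proof}
By (\ref{DT}) we can apply Lemma \ref{formal} to $K_p$, and Proposition \ref{Phi} gives the isomorphism. On the stalk of $K_p$ at $V$, the class $\omega$ acts through $\omega|_{F_{pq}}$. So the second statement follows from the naturality in Lemma \ref{formal} and the linearity in Lemma \ref{euler}.
\end{proof}

Taking for $\omega$ a power of a relatively ample class, we obtain the primitive parts.

\begin{corollary}
Let $h$ be the first Chern class of a $\pi_p$-ample line bundle, and let $P^\bullet(T_{pq})$ be the primitive cohomology of $T_{pq}$ with respect to $h|_{T_{pq}}$. For $n\geq0$ we have, canonically,
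$$\Ker\left(h^{n+1}:\pH^{-n}(K_p)\to\pH^{n+2}(K_p)\right)\cong\bigoplus_{q=1}^pP^{\delta_{pq}-n}(T_{pq})\otimes IC_{\Delta_q}.$$
\end{corollary}

\section{Gysin morphisms}

We now lift Theorem \ref{perverse} to the derived category, using the morphisms introduced in \cite[\S 5]{F}. For $q\leq p$ consider
$$\tD_{pq}:=\{(W,Z,V):(Z,V)\in\tD_q,\ W\in\bG_{i_p}(Z)\}.$$
It is a Grassmann bundle over $\tD_q$, whose fibre over $(N,V)$ is $F_{pq}$. So it is smooth and projective, of dimension $m_p-d_{pq}$, and the map $\jmath:\tD_{pq}\to\tD_p$ which forgets $Z$ has a Gysin morphism $R\jmath_*\bQ\to\bQ[2d_{pq}]$.

Since $K_q$ is split, there is a morphism $\eta_q:IC_{\Delta_q}\to K_q$ which is the identity on $\Delta_q^0$. Fix one. In view of (\ref{dims}), a class $\omega\in H^{\delta_{pq}+n}(\tD_{pq})$ defines a morphism
$$\sigma(\omega):IC_{\Delta_q}[-n]\xrightarrow{\ \eta_q\ }K_q[-n]\longrightarrow R(\pi_p\circ\jmath)_*\bQ[m_q+\delta_{pq}]\longrightarrow K_p.$$
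Here the second arrow is the pull-back to $\tD_{pq}$ followed by the cup product with $\omega$, and the third is the direct image of the Gysin morphism.

\begin{lemma}\label{stalk}
The map $\Phi_q^n(\sigma(\omega)):\bQ\to H^{\delta_{pq}+n}(T_{pq})$ sends $1$ to $\omega|_{T_{pq}}$.
\end{lemma}

\begin{proof}
On the stalks at $V\in\Delta_q^0$, the first two arrows send $1$ to $\omega|_{F_{pq}}$. Over $\Sc\setminus\Delta_{q-1}$ we have $Z=V\cap F$, so $\jmath$ is the embedding $g$ in the proof of Proposition \ref{Phi}, and the third arrow acts on the stalk as $\cup\,\kappa$. The resulting class $\omega|_{F_{pq}}\cup\kappa$ corresponds to $\omega|_{T_{pq}}$.
\end{proof}

\begin{notations}
Let $\theta_{pq}:H^\bullet(T_{pq})\to H^\bullet(\tD_{pq})$ be any graded linear section of the restriction map. Sections exist, because the Chern classes of $Z/W$ restrict to generators. Set
$$M_{pq}:=\bigoplus_nH^{\delta_{pq}+n}(T_{pq})\otimes IC_{\Delta_q}[-n],$$
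and let $\sigma_{pq}:M_{pq}\to K_p$ be given by $\sigma(\theta_{pq}(y))$ on $y\otimes IC_{\Delta_q}[-n]$. Note that $\sigma_{pp}=\eta_p$.
\end{notations}

\begin{theorem}\label{gysin}
For every choice of the $\eta_q$ and of the $\theta_{pq}$, the morphism
$$\sum_{q\leq p}\sigma_{pq}:\bigoplus_{q\leq p}M_{pq}\longrightarrow R\pi_{p*}\bQ_{\tD_p}[m_p]$$
is an isomorphism. On perverse cohomology sheaves it induces the identification of Theorem \ref{perverse}, which does not depend on these choices.
\end{theorem}

\begin{proof}
The functor $\Phi_q^n$ vanishes on $M_{pq'}$ for $q'\neq q$, and by Lemma \ref{stalk} it takes $\sigma_{pq}$ to the identity of $H^{\delta_{pq}+n}(T_{pq})$. Now apply Lemma \ref{formal}.
\end{proof}

\begin{remark}
In \cite{F}, the multiplicity space is written as the span $D_{pq}\subseteq H^\bullet(F_{pq})$ of the Schubert classes whose partitions fit in a $t\times(e-t)$ rectangle. These classes restrict to the Schubert basis of $H^\bullet(T_{pq})$. Hence $D_{pq}\cong H^\bullet(T_{pq})$, and every cohomology extension $H^\bullet(F_{pq})\to H^\bullet(\tD_{pq})$ restricts on $D_{pq}$ to a section $\theta_{pq}$ as above. Thus Theorems \ref{perverse} and \ref{gysin} contain \cite[Theorems 3.5, 5.4 and 5.5]{F}.
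\end{remark}

\section{Avoiding the Decomposition Theorem}

In this last section we prove (\ref{DT}) directly. Observe that Lemmas \ref{euler} and \ref{formal} and Proposition \ref{Phi} do not use (\ref{DT}), and that Lemma \ref{stalk} requires it only for $K_q$, in order to have $\eta_q$.

We write Poincar\'e polynomials in a variable $x$ of degree two, so that the one of $\bG_u(\bC^b)$ is the Gaussian binomial coefficient $\qb{b}{u}$. We need the $q$-Vandermonde identity \cite[(3.3.10)]{A}:
\begin{equation}\label{vandermonde}
\qb{b+e}{u}=\sum_{t=0}^ux^{t(b-u+t)}\qb{e}{t}\qb{b}{u-t}.
\end{equation}
This is the numerical content of the dissection of partitions in \cite[\S 3]{F}; see also \cite[\S 3]{CFS1}.

\begin{proposition}
The complex $K_p$ is split. For $s\leq p$, the stalk of $IC_{\Delta_p}[-m_p]$ at a point of $\Delta_s^0$ has Poincar\'e polynomial $\qb{b_s}{p-s}$.
\end{proposition}

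\begin{proof}
Assume both statements for all $q<p$ (for $p=1$ there is nothing to assume). Then the morphism
$$\sigma:=\sum_{q<p}\sigma_{pq}:\ M:=\bigoplus_{q<p}M_{pq}\longrightarrow K_p$$
is defined. Let $P$ be its cone. Since $\tD_p$ is smooth and projective, we have $\bD K_p\cong K_p$, and duality gives a distinguished triangle
\begin{equation}\label{triangle}
\bD P\longrightarrow K_p\xrightarrow{\ \sigma'\ }\bD M\xrightarrow{\ +1\ }.
\end{equation}
By Lemma \ref{stalk}, $\Phi_q^n(\sigma)$ is invertible for all $n$ and all $q<p$. The same holds for $\sigma'$. Indeed, the dual of $\iota_q^!A\to\iota_q^*A$ is $\iota_q^!\bD A\to\iota_q^*\bD A$, so that $\Phi_q^n(\bD A)\cong\Phi_q^{-n}(A)^\vee$ naturally in $A$. As $M$ and $\bD M$ are split and supported on $\Delta_{p-1}$, Lemma \ref{formal} shows that $\sigma'\circ\sigma$ is invertible. Then (\ref{triangle}) gives $K_p\cong M\oplus\bD P$, with $\sigma$ as the first inclusion. Therefore
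$$K_p\cong M\oplus P\qquad\text{and}\qquad P\cong\bD P.$$

It remains to identify $P$. Take stalks at a point of $\Delta_s^0$, and put $u:=p-s$. The Poincar\'e polynomial of $K_p[-m_p]$ is that of $F_{ps}$, namely $\qb{b_s+e}{u}$. For $q=p-t$ with $1\leq t\leq u$, by (\ref{dims}) and the inductive hypothesis, the one of $M_{pq}[-m_p]$ is
$$x^{d_{pq}}\qb{e}{t}\qb{b_s}{u-t},\qquad d_{pq}=t(b_s-u+t).$$
The remaining $M_{pq}$ have zero stalk. By (\ref{vandermonde}), the polynomial of $P[-m_p]$ is $\qb{b_s}{u}$. If $u>0$, its top cohomological degree is
$$2ub_p<u(i_p+b_s)=m_p-m_s.$$
So $P$ satisfies the first condition in (\ref{support}) and, being self-dual, also the second. It is supported on $\Delta_p$ and restricts to $\bQ[m_p]$ on $\Delta_p^0$. Hence $P\cong IC_{\Delta_p}$, and both statements follow.
\end{proof}

\begin{remark}
With this proof of (\ref{DT}), no step depends on the characteristic of the coefficients. Theorems \ref{perverse} and \ref{gysin} therefore hold with any field in place of $\bQ$.
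\end{remark}

\begin{thebibliography}{99}

\bibitem{A} G. E. Andrews, \textit{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \textit{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{CFS1} F. Cioffi, D. Franco, C. Sessa, \textit{Polynomial identities related to special Schubert varieties}, arXiv:2011.09806.

\bibitem{CFS2} F. Cioffi, D. Franco, C. Sessa, \textit{An effective decomposition theorem for Schubert varieties}, arXiv:2203.10913.

\bibitem{dCM} M. A. de Cataldo, L. Migliorini, \textit{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 693--750.

\bibitem{DGF1} V. Di Gennaro, D. Franco, \textit{On the topology of a resolution of isolated singularities}, arXiv:1704.01357.

\bibitem{DGF2} V. Di Gennaro, D. Franco, \textit{On a resolution of singularities with two strata}, arXiv:1807.01153.

\bibitem{F} D. Franco, \textit{Explicit Decomposition Theorem for special Schubert varieties}, Forum Math. 32 (2020); arXiv:1809.08012.

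\bibitem{JMW} D. Juteau, C. Mautner, G. Williamson, \textit{Parity sheaves}, J. Amer. Math. Soc. 27 (2014), 1169--1212.

\bibitem{M} P. J. McNamara, \textit{Non-perverse parity sheaves on the flag variety}, arXiv:1812.00178.

\bibitem{PR} M. Perlman, C. Raicu, \textit{Hodge ideals for the determinant hypersurface}, arXiv:2003.09874.

\bibitem{W} G. Williamson, \textit{On torsion in the intersection cohomology of Schubert varieties}, arXiv:1512.08295.

\end{thebibliography}

\end{document}
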